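\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\F}{\mathbb F_2}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mod $2$ cohomology of $W^+$]{The mod $2$ cohomology rings of the alternating subgroups of all finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mod $2$ cohomology ring of the alternating subgroup of every finite Coxeter group $W$, starting from the cohomology of $W$. This ring is always detected by abelian subgroups. We determine its nilradical, which has square zero, and so decide exactly when elementary abelian subgroups suffice. In Type $B$, our results correct the detection theorem and the presentation of Guerra and Jana.
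\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group, viewed as a real reflection group \cite{Hu}. The determinant defines a class $e\in H^1(W;\F)$, whose kernel is the alternating subgroup $W^+$. We name irreducible Coxeter groups by their type.

The basic example is the group $B_n=C_2\wr\Sigma_n$ of signed permutation matrices. Let $u\in H^1(B_n;\F)$ be the parity of the underlying permutation and $v$ the parity of the number of minus signs. Then
\[
B_n^+=\ker(u+v),\qquad D_n=\ker v,\qquad D_n^+=\ker u\cap\ker v .
\]

Vanishing ranges for the mod $p$ cohomology of $W^+$ were found by Akita--Liu \cite{AL}. Apart from cyclic groups and individual groups of small rank, the ring $H^*(W^+;\F)$ has been treated in two families: Type $A$ by Giusti--Sinha \cite{GS} and Type $B$ by Guerra--Jana \cite{GJ}. Swenson \cite{Sw} showed that elementary abelian subgroups detect the cohomology of $W$ itself. Lannes \cite{La} proved that the Quillen map is bijective for $W$ and for the classical alternating groups.

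Here we treat all finite Coxeter groups, reducible ones included. The main result, Theorem \ref{thm:main}, gives an explicit basis of $H^*(W^+;\F)$ modulo $H^*(W;\F)/(e)$. It embeds the ring in a product of cohomology rings of abelian groups, and it computes the nilradical. For irreducible $W$, nonzero nilpotent classes exist exactly in Types $B_{4k+2}$, $D_{4k+2}$ and $I_2(4k)$.

As in \cite{GJ}, the cohomology of $W$ is taken as input. In Type $B$ we obtain a complete set of relations. In Type $D$ and in the exceptional types we do not list relations: the product is given by the restrictions of our classes to the detecting subgroups.

Two statements of \cite{GJ} need correction. The detection theorem \cite[Theorem 5.1]{GJ} fails precisely for $n\equiv2\pmod4$, the first case being $B_2^+\cong C_4$. Relation (7) of the presentation \cite[Theorem 6.8]{GJ} lacks a term (Remark \ref{rem:correction}). Our proofs do not use the theorems proved there.

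The use of Gysin sequences and of almost-Hopf rings comes from \cite{GS,Gu,GJ}. In place of Fox--Neuwirth cocycles we use transfers of total Steenrod powers, in the spirit of the divided powers of \cite{GSS}. Regarding $H^*(W;\F)$ as a module over $\F[e]$, and reaching the exceptional groups through subgroups of odd index, are also features of \cite{La}. The main new ingredient is a filtration of $H^*(B_n;\F)$ that reduces the study of nilpotent classes to a Koszul complex.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section 2 recalls the cohomology of $B_n$.
\item Section 3 studies the Gysin sequence and direct products.
\item Section 4 constructs the generators and computes their restrictions.
\item Section 5 proves the detection theorem in Types $B$ and $D$.
\item Section 6 describes the rings in Type $D$, in Type $B$ and in the exceptional types, and deduces the main result.
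\item Section 7 records the action of the Steenrod algebra.
\end{itemize}

\section{Review of the mod $2$ cohomology of $B_n$}

\subsection{Restrictions and transfers}
Coefficients are always $\F$, and elementary abelian groups are $2$-groups. By Quillen \cite{Qu}, a class is nilpotent if and only if it vanishes on all elementary abelian subgroups.

\begin{theorem}[\cite{Sw,La}]\label{thm:reduced}
The cohomology ring of a finite Coxeter group is reduced.
\end{theorem}

We use the standard properties of the transfer $\tr$ and of the Evens norm $\Nm$ \cite{AM,Ev}. In particular, $\tr$ commutes with Steenrod squares, hence with squaring.

For an abelian $2$-group $A$, put $\Omega A=\{z\in A:z^2=1\}$. If $A'\le A$ misses some $z\in\Omega A$, then the transfer from $A'$ to $A'\times\langle z\rangle$ is zero. This gives the following rule.
\begin{itemize}
\item[(T)] In the double coset formula for the pull-back of $\tr_K^G(x)$ along $A\to G$, only the $A$-orbits of cosets fixed by $\Omega A$ contribute.
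\end{itemize}

\subsection{The Hopf ring}
Let $R_n=H^*(B_n)$ and $R=\bigoplus_nR_n$. We call $n$ the \emph{width}. Restriction and transfer for $B_p\times B_q\le B_{p+q}$ define a coproduct $\Delta$ and a product $\odot$, and $R$ is a Hopf ring. Its generators are the top Stiefel--Whitney classes $w^{[n]}\in H^n(B_n)$ and classes $\gamma_{k,m}\in H^{m(2^k-1)}(B_{m2^k})$ for $k,m\ge1$. We write $w=w^{[1]}$, $f=w^{[2]}$ and $\gamma_{k,0}=1_0$. Thus $R_2=\F[u,v,f]/(uv)$.

A \emph{block} is a cup monomial in the generators of a given width $n$, possibly the unit $1_n$. A \emph{Hopf monomial} is a transfer product of blocks with pairwise different sequences of exponents.

Let $V_l\le\Sigma_{2^l}$ be the group of translations of $\F^l$, and let $A_{(2^l)}=\{\pm1\}\times V_l\le B_{2^l}$. For a partition $\pi$ of $n$ into powers of $2$, let $A_\pi\le B_n$ be the corresponding product of such groups. Let $d_{l,k}\in H^*(V_l)$ be the Dickson invariant of degree $2^l-2^{l-k}$, with $d_{l,k}=0$ for $k>l$.

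\begin{theorem}[{\cite{Gu,Sw}; recalled in \cite[Sections 2 and 5]{GJ}}]\label{thm:B}
The Hopf monomials form a basis of $R$. The coproduct of a block $b$ is the sum of all $b'\otimes b''$ of the correct total width, where each of $b',b''$ is $1_0$ or a block with the exponents of $b$.

The maximal elementary abelian subgroups of $B_n$ are the conjugates of the $A_\pi$. The restriction of $\gamma_{k,m}$ to $A_\pi$ is the product of the $d_{l,k}$ over the parts $2^l$ of $\pi$.
\end{theorem}

Let $Q=\bigoplus_r Q_r$ be the sub-Hopf ring spanned by the Hopf monomials that involve no $\gamma_{k,m}$ with $k\ge2$. Let $\G_j$ be the set of Hopf monomials of width $j$ in which every block involves such a class, and let $\I_j$ be its span. Thus $\G_0=\{1_0\}$, and $\I_j\ne0$ exactly when $4\mid j$.

Call $\pi$ \emph{large} if all its parts are at least $4$; in this case $A_\pi\le D_n^+$. The space $\I_j$ vanishes on all other $A_\pi$. Hence it is detected on the large ones and is killed by $u$ and $v$. The projection formula now shows that
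\begin{equation}\label{eq:split}
\odot\colon\bigoplus_jQ_{n-j}\otimes\I_j\xrightarrow{\ \cong\ }R_n
\end{equation}
is $\F[u,v]$-linear, with $u$ and $v$ acting on the first factor. We write $x_j$ for the $j$-th component of $x\in R_n$.

\begin{lemma}\label{lem:triangular}
Suppose that $x_i=0$ for $i<j$, and let $K\le B_1^a\times B_2^m$ with $a+2m=n-j$. Then $x|_{K\times B_j}=(\res_K\otimes1)(x_j)$.
\end{lemma}
\begin{proof}
The coproduct is multiplicative for $\odot$. The iterated coproduct of an element of $\I_i$ has no factor of width $1$ or $2$, so all of its width must go to $B_j$. This forces $i\le j$.
\end{proof}

The groups $A_\pi$ with parts at most $2$ are $F_{a,m}=B_1^a\times D_2^m$. We write
\[
H^*(F_{a,m})=\F[\lambda_1,\dots,\lambda_a]\otimes\F[s_1,s_1',\dots,s_m,s_m'],
\]
where $s_i,s_i'$ are dual to the transposition in the $i$-th copy of $D_2$ and to its negative. Put $u_i=s_i+s_i'$ and $f_i=s_is_i'$. Then $u$, $v$ and $w^{[a+2m]}$ restrict to $\sum u_i$, $\sum\lambda_i$ and $\prod\lambda_i\prod f_i$. Restrictions from $B_{a+2m}$ lie in the ring of normalizer invariants $S_a\otimes\Gamma_m$, where
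\[
S_a=\F[\lambda_1,\dots,\lambda_a]^{\Sigma_a}=\F[\sigma_1,\dots,\sigma_a],\qquad
\Gamma_m=\F[u_1,f_1,\dots,u_m,f_m]^{\Sigma_m}.
\]
Finally, $\epsilon\in B_n$ denotes the sign change in the first coordinate.

\section{The algebraic structure: Gysin sequences and direct products}

Let $G$ be a finite group with reduced cohomology and let $0\ne e\in H^1(G)$. Put $G^+=\ker e$ and $I(G)=\Ann(e)$. Let $N(G)$ be the nilradical of $H^*(G^+)$, and let $\iota$ be the involution of $H^*(G^+)$ induced by $G/G^+$. The Gysin sequence reads
\begin{equation}\label{eq:gysin}
0\to H^*(G)/(e)\xrightarrow{\res}H^*(G^+)\xrightarrow{\tr}I(G)\to0 .
\end{equation}
We call a subgroup \emph{even} if it lies in $G^+$. The cohomology of an elementary abelian group is a domain. So $I(G)$ consists of the classes that vanish on all non-even elementary abelian subgroups. It is detected on those maximal elementary abelian subgroups of $G$ that are even.

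\begin{lemma}\label{lem:gysin}
We have $I(G)\cap\sqrt{(e)}=0$ and $N(G)=\sqrt{(e)}/(e)$. The kernel of $1+\iota$ is $H^*(G)/(e)$, and its image is $\res I(G)\cong I(G)$.
\end{lemma}
\begin{proof}
If $ex=0$ and $x^k\in(e)$, then $x^{k+1}=0$, so $x=0$. The transfer of a nilpotent class is nilpotent, hence zero; this computes $N(G)$. The rest follows from $1+\iota=\res\circ\tr$.
\end{proof}

Now let $G=G_1\times G_2$ and $e=e_1+e_2$, with $(G_i,e_i)$ as above. Put $I_i=I(G_i)$, $N_i=N(G_i)$ and $L_i=H^*(G_i)/I_i$. Let $t$ act on $L_i$ as $e_i$.

\begin{proposition}\label{prop:product}
We have $I(G)=I_1\otimes I_2$ and $N(G)\cong(N_1\otimes I_2)\oplus(I_1\otimes N_2)$. The ring $H^*(G^+)$ is the fibre product of
\[
L_1\otimes_{\F[t]}L_2\longrightarrow L_1/t\otimes L_2/t\longleftarrow\big(H^*(G_1^+)\otimes H^*(G_2^+)\big)^{\iota\otimes\iota},
\]
where the right arrow is reduction modulo the image of $1+\iota\otimes\iota$.
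\end{proposition}
\begin{proof}
By Lemma \ref{lem:gysin}, the graded $\F[t]$-module $L_i$ is torsion-free, hence free. So $H^*(G_i)\cong L_i\oplus I_i$. This gives $I(G)=I_1\otimes I_2$ and
\[
H^*(G)/(e)\cong(L_1\otimes_{\F[t]}L_2)\oplus U,\qquad
U=(I_1\otimes L_2/t)\oplus(L_1/t\otimes I_2)\oplus(I_1\otimes I_2).
\]
Here $U$ injects into $H^*(G_1^+\times G_2^+)$. By \eqref{eq:gysin}, $H^*(G^+)$ is spanned by restrictions from $G$ and transfers from $G_1^+\times G_2^+$.

Restrict to all $(E_1\times E_2)\cap G^+$ with $E_i\le G_i$ elementary abelian and not even. This kills $U$ and, by (T), the transfers. By flatness it is injective on $L_1\otimes_{\F[t]}L_2$, which is therefore reduced. This defines the first projection. The second is restriction to $G_1^+\times G_2^+$. The right arrow has the stated target by Lemma \ref{lem:gysin}, since every $\F[C_2]$-module is a sum of free and trivial modules.

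Restrictions from $G$ map to compatible pairs and cover the first factor. The transfer of $z$ maps to $(0,z+(\iota\otimes\iota)z)$. So the image is the fibre product. A class in the kernel has zero transfer to $G$, because $I_1\otimes I_2$ injects into $H^*(G_1^+\times G_2^+)$. It therefore lies in $U$ and is zero.

Finally, $N(G)$ is the intersection of $U$ with $N_1\otimes H^*(G_2^+)+H^*(G_1^+)\otimes N_2$. Since $I_i\cap N_i=0$, this is as claimed.
\end{proof}

\section{The combinatorial picture: orientations and generators}

\subsection{Values on signed sets}
Let $G_n$ be one of the series $B_n,B_n^+,D_n,D_n^+$. The inclusions $G_p\times G_q\le G_{p+q}$ define $\Delta$ and $\odot$, and the projection formula gives Hopf ring distributivity. This is the almost-Hopf ring structure of \cite{GS}. If $G'\le G$ are two of these series and $G_pG'_{p+q}=G_{p+q}$, the double coset formula has a single term and gives
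\begin{equation}\label{eq:mixed}
\res(x)\odot z=\res(x\odot\tr z)\qquad(x\in H^*(G_p),\ z\in H^*(G'_q)).
\end{equation}

A \emph{signed set} is a finite set $X$ with a double covering. Orbits and fixed points always refer to $X$, not to the covering. A \emph{frame} is an isomorphism with $\{\pm1,\dots,\pm n\}\to\{1,\dots,n\}$, and an \emph{orientation} is a $G_n$-orbit of frames. Juxtaposition of frames defines a product of orientations, which is commutative for sets of even size.

A group $A$ acting on a signed set preserves all orientations or none. In the first case, each $x\in H^*(G_n)$ has a pull-back $x(X,o)\in H^*(A)$ for each orientation $o$, and we put
\[
x(X)=\sum_ox(X,o)\,[o].
\]
In the second case we put $x(X)=0$. Cup products are computed coefficientwise.

Suppose that the acting group $E$ is elementary abelian. Then (T) gives
\begin{equation}\label{eq:value}
(x\odot x')(X)=\sum x(X_1)\,x'(X_2),
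\end{equation}
summed over the invariant decompositions $X=X_1\sqcup X_2$ of the right sizes, where orientations are multiplied. Likewise, transfer to a larger series replaces each orientation by the coarser one. In particular, transfer to $B_n$ sets every $[o]$ equal to $1$.

An $E$-orbit $O$ of size $2^l$ has a frame in which $E$ acts through $A_{(2^l)}$. Two such frames differ by the normalizer of $A_{(2^l)}$. This normalizer is generated by the affine permutations of $\F^l$ and the diagonal matrices whose signs form an affine function. It lies in $D_{2^l}$ for $l\ge2$ and in $D_{2^l}^+$ for $l\ge3$. In these cases $O$ has a canonical orientation $o_O$. We write $d_k(O)\in H^*(E)$ for the pull-back of $d_{l,k}$.

\subsection{Two classes in width four}\label{sub:four}
By Theorem \ref{thm:B}, the maximal elementary abelian subgroups of $D_4^+$ are, up to conjugacy,
\[
K_0=F_{4,0}\cap D_4,\qquad K_1=A_{(4)},\qquad K_2=\epsilon K_1\epsilon,\qquad K_3=F_{0,2}\cap D_4^+ .
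\]
The first three are normal in $D_4$. The Sylow subgroup $\Pi=K_0\rtimes V_2=K_2\rtimes V_2$ is normal of index $3$ in $D_4^+$, so $H^*(D_4^+)=H^*(\Pi)^{C_3}$.

Let $\varphi=(\varphi_1,\varphi_2)$ and $\psi=(\psi_1,\psi_2)$ be the retractions $\Pi\to V_2=\F^2$ with kernels $K_0$ and $K_2$. Both commute with conjugation by a $3$-cycle. The form
\[
\beta(\varphi,\psi)=\varphi_1^2\psi_1+\varphi_1^2\psi_2+\varphi_2^2\psi_2
\]
is $C_3$-invariant. So we can define classes $c_2=\beta(\varphi,\psi)$ and $\alpha_4=\beta(\psi,\varphi+\psi)$ in $H^3(D_4^+)$.

On $K_1$ we have $\varphi=\psi$. On $K_3$ both maps land in $\langle(12)(34)\rangle$, through the characters $u_1$ and $s_1+s_2'$. In terms of the classical invariant $h=\beta(\psi,\psi)$ \cite[Theorem III.1.3]{AM}, the restrictions are
\[
\begin{array}{c|cccc}
&K_0&K_1&K_2&K_3\\\hline
c_2&0&h&0&u_1^2(s_1+s_2')\\
\alpha_4&h&0&0&(s_1+s_2')^2(s_1'+s_2')
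\end{array}
\]
A transposition changes $h$ by $\psi_1\psi_2(\psi_1+\psi_2)$, which is $\sigma_3$ on $K_0$ and $d_{2,2}$ on $K_1$. In particular, the transfer of $c_2$ to $B_4$ is $\gamma_{2,1}$.

\subsection{Construction of the generators}
Let $P_m\colon H^d(K)\to H^{md}(K\wr\Sigma_m)$ be the total power, and let $\tau$ generate $H^1(\Sigma_2)$. Put $c_1=s_1\in H^1(D_2)$, whose transfer to $B_2$ is $\gamma_{1,1}$. For $k\ge2$, let $c_{k+1}$ be the transfer of $\tau P_2(c_k)$ from $D_{2^k}^+\wr\Sigma_2$ to $D_{2^{k+1}}^+$.

Take $G=D$ if $k=1$, and $G=D^+$ if $k\ge2$. Let $c_k^{[m]}$ be the transfer of $P_m(c_k)$ from $G_{2^k}\wr\Sigma_m$ to $G_{m2^k}$.

\begin{proposition}\label{prop:values}
Let an elementary abelian group $E$ act on a signed set $X$.
\begin{enumerate}
\item For $k\ge3$, $c_k(X)$ equals $d_k(X)[o_X]$ if $X$ is transitive, and $0$ otherwise.
\item For $k\ge1$,
\[
c_k^{[m]}(X)=\Big(\sum\prod_Yc_k(Y)\Big)\prod_{|O|>2^k}d_k(O)[o_O].
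\]
The sum runs over the partitions of the union of the orbits of size at most $2^k$ into invariant \emph{cells} $Y$ of size $2^k$.
\item The transfer of $c_k^{[m]}$ to $B_{m2^k}$ is $\gamma_{k,m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $c_k$ has transfer $\gamma_{k,1}$, as it does for $k\le2$. The cosets of $G_{2^k}\wr\Sigma_m$ are the partitions of $X$ into oriented cells of size $2^k$ with prescribed product orientation. An invariant partition contributes the product of the classes $\Nm_{E_Y}^Ec_k(Y,o_Y)$, one for each $E$-orbit of cells.

Consider an orbit with more than one cell. It has an even number of cells, so the orientation of their union $O$ does not depend on $o_Y$. The norm is additive modulo transfers from proper subgroups, and these vanish. Summing over $o_Y$ therefore gives $\Nm_{E_Y}^E\gamma_{k,1}(Y)$.

This is zero unless $E_Y$ is transitive on $Y$. In that case $O$ is a single orbit of size $2^l>2^k$, and the cells are the cosets of a subgroup $U\le V_l$ of rank $k$. Translating a frame of one cell by a complement of $U$ shows that the product orientation is $o_O$.

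Let $d_U$ be the product of the nonzero characters of $U$. The sum $\sum_U\Nm_U^{V_l}d_U$ is $GL_l(\F)$-invariant of degree $2^l-2^{l-k}$, so it is $0$ or $d_{l,k}$. On a fixed $U$ only its own term survives, because each $d_{U'}$ vanishes on the proper subgroups of $U'$. That term is $d_U^{2^{l-k}}\ne0$. This proves (2). Setting $[o]=1$ gives (3).

For $c_{k+1}$ with $k\ge2$, the factor $\tau$ kills the partitions into two invariant cells. So $X$ must be transitive. Each of the $2^{k+1}-1$ hyperplanes $U$ then contributes $\tau_U\Nm_U^{V_{k+1}}d_U=d_{k+1,k+1}$, where $\tau_U$ is the character with kernel $U$. This proves (1) for $k+1$. It follows that $c_{k+1}$ has transfer $\gamma_{k+1,1}$, and the induction continues.
\end{proof}

\begin{definition}
Put $\eta_m=c_1^{[m]}\in H^m(D_{2m})$ and $\widehat\gamma_{k,m}=c_k^{[m]}$ for $k\ge2$. For a block $b=b'\gamma_{k,m}$ whose largest index is $k\ge2$, put $\widehat b=\res(b')\,\widehat\gamma_{k,m}$. For $y=b_1\odot\dots\odot b_s\in\G_j$ with $j>0$, put $\widehat y=\widehat b_1\odot\dots\odot\widehat b_s\in H^*(D_j^+)$, and extend linearly.

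For $r\ge1$ with $r\ne2,4$, let $\alpha_r\in H^*(D_r^+)$ be the transfer of $\lambda_1^{r-1}\lambda_2^{r-2}\cdots\lambda_{r-1}$ from $F_{r,0}\cap D_r$.
\end{definition}

By (T), $\alpha_r$ restricts on the diagonal subgroup to the sum of the even permutations of this monomial. It vanishes on every non-diagonal elementary abelian subgroup.

The transfer of $\widehat y$ to $B_j$ is $y$. Since $P_{l+m}$ restricts to $P_l\times P_m$, we have $\widehat\gamma_{k,l}\odot\widehat\gamma_{k,m}=\binom{l+m}l\widehat\gamma_{k,l+m}$. By the projection formula, $y\mapsto\widehat y$ therefore preserves transfer products.

\begin{lemma}\label{lem:fixed}
Let an abelian $2$-group $A$ act on a signed set $X$. If $\Omega A$ has a fixed point, then $\widehat y(X)=0$.
\end{lemma}
\begin{proof}
For $c_2$, the image of $A$ lies in $\Pi$, and $\varphi$ vanishes on $\Omega A$ because $V_2$ acts freely. So each $\varphi_i$ lifts to $\mathbb Z/4$. Hence $\varphi_i^2=0$ and $c_2(X)=0$.

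The vanishing property passes to multiples. By (T), it also passes to transfer products and to transfers of multiples of total powers. Indeed, in each contributing term the piece of $X$ containing the fixed point is stabilized by $\Omega A$, and so gives a zero factor.
\end{proof}

\section{The invariant-theoretic picture: detection by abelian subgroups}

\subsection{A filtration of $Q$}
Let $\delta_a=\prod_{i<j}(\lambda_i+\lambda_j)\in S_a$. For $a+2m=r$, let $Q_r^a$ be the ideal of classes in $Q_r$ that vanish on $F_{a',m'}$ for all $a'<a$. Let $Y_m\subseteq Q_{2m}$ be spanned by the Hopf monomials in which every block involves a class $\gamma_{1,l}$.

\begin{lemma}\label{lem:filtration}
\begin{enumerate}
\item The groups $F_{a,m}$ detect $Q_r$.
\item The annihilator of $v$ in $Q$ is $\bigoplus_mY_m$. Restriction to $F_{0,m}$ identifies $Y_m$ with $u_1\cdots u_m\Gamma_m$.
\item Restriction to $F_{a,m}$ maps $Q_r^a$ onto $\delta_aS_a\otimes\Gamma_m$.
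\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Hopf monomials whose blocks involving some $\gamma_{1,l}$ have total width $2m$. By \eqref{eq:value}, they vanish on $F_{a',m'}$ for $m'<m$. On $F_{a,m}$ they restrict to the basis of $S_a\otimes u_1\cdots u_m\Gamma_m$ formed by orbit sums of monomials. This proves (1). It also proves (2), since $v\ne0$ on $F_{a,m}$ exactly when $a>0$.

The subgroup $\lambda_i=\lambda_j$ of $F_{a,m}$ is conjugate into $F_{a-2,m+1}$. So the image of $Q_r^a$ is divisible by $\delta_a$. Conversely, the Hopf monomials $z\in Q_{2m}$ with blocks of even width restrict on $F_{0,m}$ to the orbit sums spanning $\Gamma_m$. For distinct $i_1,\dots,i_a$, the class $w^{i_1}\odot\dots\odot w^{i_a}\odot z$ lies in $Q_r^a$ and restricts to $\det(\lambda_p^{i_q})\otimes z$. These determinants span $\delta_aS_a$.
\end{proof}

\subsection{The Koszul complex and the nilpotent classes}
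Let $J$ be $(u+v)$, $(v)$ or $(u,v)$, according as $G$ is $B^+$, $D$ or $D^+$. Let $Z_r\subseteq Q_r$ consist of the classes that vanish on all $F_{a,m}\cap G_r$. Define
\[
\nu_i=vf^i\in Q_2\quad(i\ge0),\qquad\nu_{ijk}=vf^i\odot uf^j\odot f^k\in Q_6\quad(i>j>k\ge0).
\]

\begin{proposition}\label{prop:level}
We have $Z_r=JQ_r$, with two exceptions. For $G=B^+$, the quotient $Z_2/JQ_2$ is spanned by the $\nu_i$. For $G=D^+$, the quotient $Z_6/JQ_6$ is spanned by the $\nu_{ijk}$.
\end{proposition}
\begin{proof}
\emph{Step 1: moving up the filtration.}
The ring $(S_a\otimes\Gamma_m)/J$ embeds in the domain $H^*(F_{a,m})/J$. For one generator this holds because a quotient of invariants is invariant. For $(u,v)$, tensor the embeddings of $S_a/v$ and $\Gamma_m/u$.

Let $x\in Z_r\cap Q_r^a$ restrict to $\delta_ag$ on $F_{a,m}$. If $\delta_a\ne0$ modulo $J$, then $g\in J(S_a\otimes\Gamma_m)$. By Lemma \ref{lem:filtration}(3), we can then change $x$ by an element of $JQ_r^a$ so that it also vanishes on $F_{a,m}$.

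This step can fail only for $a=2$. When $G=B^+$, it fails only for $(a,m)=(2,0)$, where $Q_2^2=v\F[v,f]$ and $v^2=(u+v)v$. This settles $G=B^+$.

It remains to treat $G=D$ or $D^+$, with $r=2m\ge2$ and $x\in Z_r\cap Q_r^2$. Write $x|_{F_{2,m-1}}=vg$. Let $\bar g$ be the image of $g$ in $\Phi\otimes\Gamma_{m-1}$, where $\Phi=S_2/v=\F[f]$.

\emph{Step 2: the complex.}
Put $C^j=\Lambda^j\Phi\otimes\Gamma_{m-j}$. Define $d\colon C^j\to C^{j+1}$ by setting $u_1=0$, which maps $\Gamma_{m-j}$ to $\Phi\otimes\Gamma_{m-j-1}$, and then wedging. This map commutes with $u$.

The space $\Gamma_m$ is the $m$-th divided power of $\Phi\oplus u_1\F[u_1,f_1]$. So $C$ is the weight $m$ part of the tensor product of the divided power algebra of $u_1\F[u_1,f_1]$ with the Koszul complex of exterior and divided powers of $\Phi$. Hence $H^j(C)=0$ for $j>0$.

\emph{Step 3: $d\bar g=ug_2$ for some $g_2\in C^2$, with $g_2=0$ if $G=D$.}
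This is trivial for $m=1$. Otherwise $x|_{F_{4,m-2}}=vg'+ug''$ with $g',g''\in S_4\otimes\Gamma_{m-2}$, and we may take $g''=0$ if $G=D$.

Compare the two expressions for $x$ on $B_1^2\times\{\pm1\}\times D_2^{m-2}$, and cancel $v=\lambda_1+\lambda_2$. We get $g\equiv g'$ modulo $u$ there, with equality if $G=D$. Now set $\lambda_1=\lambda_2$. The image of $g'$ in $\Phi\otimes\Phi\otimes\Gamma_{m-2}$ is symmetric in the first two factors, so it vanishes in $C^2$. This proves the claim.

\emph{Step 4: the case $dg_2=0$.}
We have $u\,dg_2=0$, and $u$ is injective on $C^3$ unless $m=3$. So $dg_2=0$ unless $G=D^+$ and $r=6$.

If $dg_2=0$, exactness gives $g_2=dg_1$ and then $\bar g=ug_1+dg_0$ with $g_0\in\Gamma_m$. Lift $g_0$ to $z\in Q_r$. The class $vz\in Q_r^2$ has $dg_0$ as its associated element of $C^1$. After subtracting $vz$, we have $g\in J(S_2\otimes\Gamma_{m-1})$. Step 1 now resumes and gives $x\in JQ_r$.

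\emph{Step 5: width six.}
The class $\nu_{ijk}$ vanishes on $F_{0,3}$ and $F_{6,0}$, and it is a multiple of $u$ on $F_{4,1}$. On $F_{2,2}$ it equals
\[
vf^i\otimes(u_1f_1^jf_2^k+u_2f_2^jf_1^k).
\]
Thus it lies in $Z_6\cap Q_6^2$ for $G=D^+$. It has $g_2=(f^i\wedge f^k)\otimes f^j$, so $dg_2=f^i\wedge f^j\wedge f^k$. These elements span $C^3$. Subtracting a combination of the $\nu_{ijk}$ from $x$ therefore reduces us to Step 4.
\end{proof}

Let $T_2=B_2^+\cong C_4$. Then $H^*(T_2)=\Lambda(\xi)\otimes\F[f]$, and both $u$ and $v$ restrict to $\xi$. Let
\[
T_6=T_2^3\cap D_6^+=\{(n_1,n_2,n_3)\in(\mathbb Z/4)^3:n_1+n_2+n_3\text{ is even}\}.
\]
The coordinates $n_1$, $n_2$ and $\zeta=(n_1+n_2+n_3)/2$ identify $T_6$ with $C_4^2\times C_2$. Writing $\xi_i,f_i$ for the classes from the three factors, we get
\[
H^*(T_6)=\Lambda(\xi_1,\xi_2)\otimes\F[f_1,f_2,\zeta],\qquad\xi_3=\xi_1+\xi_2,\qquad f_3=f_1+f_2+\zeta^2 .
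\]

\begin{lemma}\label{lem:nu}
We have $\nu_i|_{T_2}=\xi f^i$ and $\nu_{ijk}|_{T_6}=\xi_1\xi_2\sum_{\sigma\in\Sigma_3}f_{\sigma1}^if_{\sigma2}^jf_{\sigma3}^k$.
\end{lemma}
\begin{proof}
The first formula is clear. In $\Delta_{2,2,2}\nu_{ijk}$, the primitive class $uf^j$ fills one slot. The terms in which the other two classes are not split give the stated sum, since $\xi_p\xi_q=\xi_1\xi_2$ for $p\ne q$. In every other term, the remaining two slots hold transfers from $B_1^2$, which lie in $\Ann(u)=(v)$. Such terms restrict to multiples of $\xi_1\xi_2\xi_3=0$.
\end{proof}

\subsection{The detection theorem}

\begin{theorem}[Detection theorem]\label{thm:detection}
Let $n\ge2$, and let $(G,\rho)$ be $(B^+,2)$ or $(D^+,6)$. The nilradical of $H^*(G_n)$ has basis $\res(\nu\odot y)$, where $\nu$ runs over the $\nu_i$ or the $\nu_{ijk}$ respectively and $y\in\G_{n-\rho}$. It has square zero. It is detected on the subgroups $T_\rho\times A_\pi$ with $\pi$ large.
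\end{theorem}
\begin{proof}
We first show that nilpotent classes come from $R_n$. For $B_n^+$ this is Lemma \ref{lem:gysin}. For $D_n^+$, that lemma writes a nilpotent class as $\res(x)$ with $x\in H^*(D_n)$. Its transfer $z\in R_n$ lies in
\[
\Ann(v)=\bigoplus_{2m+j=n}Y_m\odot\I_j .
\]
Suppose that $z_j$ is its first nonzero component, and let $E=F_{0,m}\times A_\pi$ with $\pi$ large. If $m=0$, then $x$ vanishes on $E$ and on $\epsilon E\epsilon$ for every such $\pi$. This gives $z_j=0$, a contradiction.

So $m>0$ and $x|_E=ug$ for some $g$. The element $\epsilon$ normalizes $E$ and exchanges $s_1$ with $s_1'$. Hence $z|_E=u(g+\epsilon g)$, and $g+\epsilon g$ is divisible by $u_1$. Being equal to $z|_E/u$, it lies in $\Gamma_m\otimes H^*(A_\pi)$, and so is divisible by $u_1\cdots u_m$. Lemmas \ref{lem:triangular} and \ref{lem:filtration}(2) now give $z_j\in uY_m\odot\I_j$.

Thus $z_j=u\tr(x')$ for some $x'\in H^*(D_n)$. Replace $x$ by $x+ux'$ and repeat. We reach $z=0$, and then $x$ comes from $R_n$.

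Next, the restrictions in Lemma \ref{lem:nu} are linearly independent and have square zero. Since $\nu^2\in Z_\rho$, it follows that $\nu^2\in JQ_\rho$. So $(\nu\odot y)^2=\nu^2\odot y^2\in JR_n$. Therefore every element of $Z_{n-j}\odot\I_j$ is nilpotent on $G_n$.

Conversely, let $x\in R_n$ be nilpotent on $G_n$, with first nonzero component $x_j$. Restriction to the groups $(F_{a,m}\cap G_{n-j})\times A_\pi$ shows that $x_j\in Z_{n-j}\odot\I_j$. Subtract $x_j$ and repeat. By Proposition \ref{prop:level}, the stated classes span the nilradical.

On $T_\rho\times A_\pi$ they restrict to $\nu|_{T_\rho}\otimes y|_{A_\pi}$, by Lemma \ref{lem:triangular}. This proves independence and detection. The product of any two of these restrictions is zero.
\end{proof}

\section{The cohomology rings of the alternating subgroups}

\subsection{Type $D$}
Let $w_i=w^{[i]}\odot1_{r-i}\in Q_r$; it restricts to $\sigma_i$ on $F_{r,0}$. Put $\bar\alpha_r=w^{r-1}\odot\dots\odot w\odot1_1$ for $r\ne2,4$, and $\bar\alpha_4=vf\odot1_2$.

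\begin{lemma}\label{lem:ann}
The annihilator of $u$ in $Q_2/v$ is zero. For every other $r\ge1$, the annihilator of $u$ in $Q_r/v$ is the free $\F[w_2,\dots,w_r]$-module on $\bar\alpha_r$, and $\tr_{D_r^+}^{D_r}\alpha_r=\res\bar\alpha_r$.
\end{lemma}
\begin{proof}
The case $r=1$ is clear. By Proposition \ref{prop:level} for $G=D$, the annihilator consists of the classes vanishing on $F_{a,m}\cap D_r$ for all $m>0$. It injects into $S_r/v$, and its image vanishes on the subgroups $\lambda_i=\lambda_j$. For $r=2$ it is therefore zero.

For $r\ge3$, the group $\Sigma_r$ acts faithfully on the hyperplane $v=0$. The parameters $\sigma_2,\dots,\sigma_r$ have degrees with product $r!$, so $S_r/v$ is the full ring of invariants. Hence the image lies in the ideal of $S_r/v$ generated by the product of the distinct forms $\lambda_i+\lambda_j$. This product is $\delta_r$ for $r\ne4$, and $\sigma_3$ for $r=4$.

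By \eqref{eq:value}, $\bar\alpha_r$ belongs to the annihilator and restricts to this generator. The last identity can now be checked on the diagonal subgroup, since both sides vanish on the other maximal elementary abelian subgroups of $D_r$.
\end{proof}

Below we suppress restriction to $D^+$ from the notation, and we omit the factor $\widehat y$ when $y=1_0$.

\begin{theorem}\label{thm:D}
For $n\ge2$, the following classes form a basis of $H^*(D_n^+)$:
\begin{enumerate}
\item[(a)] $q\odot y$, where $r\ge1$, $y\in\G_{n-r}$, and $q$ runs over a basis of $Q_r/(u,v)$;
\item[(b)] $(q\eta_m)\odot\widehat y$, where $m\ge1$, $y\in\G_{n-2m}$, and $q\in Q_{2m}$ runs over lifts of a basis of $\Gamma_m/u$;
\item[(c)] $(q\alpha_r)\odot\widehat y$, where $r\ge1$, $r\ne2$, $y\in\G_{n-r}$, and $q$ is a monomial in $w_2,\dots,w_r$;
\item[(d)] the four $B_n$-conjugates of $\widehat y$, where $y\in\G_n$.
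\end{enumerate}
The classes \textup{(c)}, together with $\widehat y$ and $\epsilon\widehat y$ for $y\in\G_n$, transfer to a basis of $I(D_n)$.
\end{theorem}
\begin{proof}
Apply the snake lemma to multiplication by $u$ on
\[
0\to R_n/v\to H^*(D_n)\to\Ann(v)\to0 .
\]
By Lemma \ref{lem:filtration}(2), the kernel of $u$ on $\Ann(v)$ is $\I_n$. Each $y\in\I_n$ lifts to $\tr^{D_n}\widehat y\in I(D_n)$, so the connecting map is zero. We obtain exact sequences
\begin{gather*}
0\to R_n/(u,v)\to H^*(D_n)/u\to\Ann(v)/u\Ann(v)\to0,\\
0\to\Ann_{R_n/v}(u)\to I(D_n)\to\I_n\to0 .
\end{gather*}
By \eqref{eq:gysin}, their four outer terms are the successive quotients of a filtration of $H^*(D_n^+)$. Decompose these terms by \eqref{eq:split}.

The summands with $j<n$ of the first three have bases lifted by (a), (b) and (c) respectively. For (b), use \eqref{eq:mixed} and $\tr(q\eta_m)=q\gamma_{1,m}$. For (c), use \eqref{eq:mixed} and Lemma \ref{lem:ann}.

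For $j=n$, each of the four terms is a copy of $\I_n$. They are lifted by $(1+\iota)(1+\epsilon)\widehat y$, $(1+\iota)\widehat y$, $(1+\epsilon)\widehat y$ and $\widehat y$, where $\iota$ is conjugation by a transposition.
\end{proof}

Section 4 gives the restrictions of these classes to all elementary abelian subgroups. By Theorem \ref{thm:detection}, this determines the ring unless $n\equiv2\pmod4$. In that case we also need the groups $A=T_6\times A_\pi$. A class from $R_n$ is restricted to $A$ by applying $\Delta_{2,2,2,n-6}$ and then $u,v\mapsto\xi$. The other basis elements are restricted as follows.

\begin{proposition}\label{prop:T}
Let $n\equiv2\pmod4$, $n\ge6$, and let $\pi$ be a large partition of $n-6$. On $A=T_6\times A_\pi$ we have
\begin{align*}
(q\eta_m)\odot\widehat y&\longmapsto\xi_1\xi_2\zeta\sum q'|_{T_6}\otimes\big((q''\gamma_{1,m-3})\odot y\big)|_{A_\pi}\qquad(m\ge3),\\
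(q\alpha_6)\odot\widehat y&\longmapsto\xi_1\xi_2\zeta\prod_{i<j}(f_i+f_j)^2\,q|_{T_6}\otimes y|_{A_\pi},
\end{align*}
where $\Delta_{6,2m-6}q=\sum q'\otimes q''$. The remaining classes in \textup{(b)} and \textup{(c)} restrict to zero.
\end{proposition}
\begin{proof}
Let $X_0=\{1,\dots,6\}$, the fixed set of $\Omega A$. By (T) and Lemma \ref{lem:fixed}, a decomposition $X_1\sqcup X_2$ contributes to $z\odot\widehat y$ only if $X_0\subseteq X_1$. The corresponding cosets are then fixed by $A$. This disposes of $m=1$. Moreover $\alpha_r(X_1)=0$ unless $X_1=X_0$, again by (T).

Write $H^*(\Omega T_6)=\F[z_1,z_2,z_3]$, so that $f_i$ restricts to $z_i^2$ and $\zeta$ to $z_1+z_2+z_3$. The transfer from $C_2$ to $C_4$ kills $1$ and sends the degree one generator to $\xi$. Hence the transfer to $T_6$ kills each $z_i$ and sends $z_1z_2z_3$ to $\xi_1\xi_2\zeta$.

A partition of $X_1$ into $D$-oriented pairs that is fixed by $\Omega A$ contains $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. For each orientation of $X_0$, the group $T_6$ permutes the four ways of orienting these pairs transitively, with stabilizer $\Omega T_6$. So
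\[
\eta_m(X_1,o)=\xi_1\xi_2\zeta\otimes\gamma_{1,m-3}(X_1\setminus X_0).
\]

For $\alpha_6$, the $T_6$-orbits of cosets correspond to the distributions of the exponents $0,\dots,5$ among the three pairs. Each contributes the transfer of a monomial of degree $15$ in the $z_i$. It survives only if all three exponents are odd, that is, if each pair receives one even and one odd number. The sum of these monomials is $z_1z_2z_3\prod_{i<j}(z_i^2+z_j^2)^2$.

Neither value depends on the orientation of $X_1$. Summing over the orientations of $X_2$ therefore replaces $\widehat y$ by $y$.
\end{proof}

\subsection{Type $B$}
For $x\in R_n$ with $n>0$, let $x^0$ be its restriction to $B_n^+$. For $y\in\I_n$, let $y^+$ be the transfer of $\widehat y$ to $B_n^+$, and put $y^-=\iota y^+$.

\begin{theorem}\label{thm:Bplus}
We have $H^*(B_n^+)=R_n/(u+v)\oplus\I_n^+$, and $y^++y^-=y^0$. The map $x\mapsto x^0$ preserves cup products and coproducts. Together with distributivity, the following relations and their conjugates under $\iota$ determine the almost-Hopf ring structure. All tensor factors in \textup{(2)} have positive width.
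\begin{enumerate}
\item $x_1^0\odot x_2^0=0$, \ $x^0\odot y^\pm=(x\odot y)^0$, \ $y_1^+\odot y_2^+=(y_1\odot y_2)^+$.
\item If $\Delta_{p,q}y=\sum y_1\otimes y_2$, then $\Delta_{p,q}y^+=\sum(y_1^+\otimes y_2^++y_1^-\otimes y_2^-)$.
\item For $k\ge2$ and a Hopf monomial $x$ of width $m2^k$,
\[
x^0\gamma_{k,m}^+=(x\gamma_{k,m})^++\theta_k(x)^0 .
\]
Here $\theta_k=0$ for $k\ge3$, while
\[
\theta_2(x)=\sum(u^2b)\odot(ub')\odot(\gamma_{2,m-1}x''),
\]
summed over the terms $(b\odot b')\otimes x''$ of $\Delta_{4,4m-4}x$ in which $b$ and $b'$ are blocks of width two.
\item $\gamma_{k,m}^+\gamma_{k',m'}^-=0$ unless $k=k'=2$, and
$\gamma_{2,m}^+\gamma_{2,m}^-=\big(\gamma_{2,m-1}^2\odot(\gamma_{2,1}^2+\gamma_{1,2}^3)\big)^0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:filtration}(1) and \eqref{eq:split} give $I(B_n)=\I_n$, as in \cite[Lemma 3.6]{GJ}. The additive statement then follows from \eqref{eq:gysin}. Relation (1) follows from \eqref{eq:mixed} and the multiplicativity of $y\mapsto\widehat y$.

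For an elementary abelian group, a cell $Y$ with $c_2(Y)\ne0$ is either an orbit or a union of two orbits of size two with the same permutation character.

By Theorem \ref{thm:detection}, it suffices to check (2) on products $A_1\times A_2$, where each factor is elementary abelian or of the form $T_2\times A_\pi$. If the second kind occurs, the right side is an empty sum, and the left side vanishes by Lemma \ref{lem:fixed} and (T). Otherwise, no cell as above meets both $X_1$ and $X_2$. Proposition \ref{prop:values} and \eqref{eq:value} then give $y^+(X_1\sqcup X_2)=\sum y_1^+(X_1)y_2^+(X_2)$, which is (2).

Relations (3) and (4) have width divisible by $4$. So it suffices to evaluate them on the signed set $X$ of $(F_{a,p}\cap B_{a+2p}^+)\times A_\pi$ with $\pi$ large. All their terms vanish unless $(a,p)$ is $(0,0)$ or $(0,2)$. In these two cases the partition into cells is unique, and
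\[
\gamma_{2,m}^+(X)=\prod_Y\big(h_Y[+]+h_Y'[-]\big)\prod_{|O|\ge8}d_2(O)[o_O].
\]
By Subsection \ref{sub:four}, the pair $(h_Y,h_Y')$ is $(h,h+d_{2,2})$ for an orbit of size four. It is $(u_1^3,u_1^3)$ for the cell on which $K_3$ acts.

For (3), first let $x$ be a block. If it involves no index above $k$, then (3) holds by definition. Otherwise both sides equal $(x\gamma_{k,m})(X)\prod_O[o_O]$ when all orbits have size at least $8$, and vanish when they do not.

For general $x$, expand $x(X)$ over its blocks by \eqref{eq:value}. The terms in which no cell is divided between two blocks add up to $(x\gamma_{k,m})^+(X)$. Other nonzero terms occur only for $k=2$ and $(a,p)=(0,2)$, when the two orbits of size two go to different blocks. Since $u_1=u_2$ on $K_3$, these add up to $\theta_2(x)(X)$.

In the first part of (4), the two factors are supported on opposite orientations. For the second part, apply repeatedly the identity
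\[
(ac+bd)(ad+bc)=ab(c+d)^2+cd(a+b)^2 .
\]
It shows that the two coefficients of $\gamma_{2,m}^+(X)$ have product $\sum_Yh_Yh_Y'\,\gamma_{2,m-1}(X\setminus Y)^2$. Since $h(h+d_{2,2})=d_{2,2}^2+d_{2,1}^3$, we have $h_Yh_Y'=(\gamma_{2,1}^2+\gamma_{1,2}^3)(Y)$ for both kinds of cell.

Finally, (1) and (2) compute all transfer products and coproducts. By distributivity and induction on the width, every cup product reduces to products involving only classes $x^0$ and blocks $b^\pm$. These are computed by (3), (4) and $y^++y^-=y^0$.
\end{proof}

\begin{remark}\label{rem:correction}
Relation (4) agrees with relations (5) and (6) of \cite[Theorem 6.8]{GJ}. The term $\theta_2$ is absent from relation (7) there, which gives $\gamma_{2,1}^+\cdot(f\odot1_2)^0=0$.

This vanishing fails for every choice of $\gamma_{2,1}^+$. A class with transfer $\gamma_{2,1}$ restricts on $V_2$ to a $C_3$-invariant cubic that is moved by a transposition, hence to $h$ or $h+d_{2,2}$. It is therefore nonzero on $\langle(12)(34)\rangle\le K_3$. Also $f\odot1_2$ restricts to $f_1+f_2\ne0$ in the domain $H^*(K_3)$.
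\end{remark}

\subsection{The exceptional types}
We use the reflection subgroups $B_4\le F_4$, $D_4\le H_4$, $D_5\le E_6$ and $D_8\le E_8$. Their indices are $3$, $75$, $27$ and $135$. For $E_8$ we choose the coordinates in which the roots outside $D_8$ are $\frac12(\pm1,\dots,\pm1)$ with an \emph{odd} number of minus signs.

\begin{theorem}\label{thm:exceptional}
The ring $H^*(W^+)$ is reduced for $W=H_3,H_4,F_4,E_6,E_7,E_8$. For $H_3$, $F_4$ and $E_7$ it equals $H^*(W)/(e)$.

For $(W,n)=(H_4,4),(E_6,5),(E_8,8)$, let $M\subseteq H^*(D_n^+)$ be spanned by $\F[w_2,\dots,w_n]\alpha_n$ and, when $n=8$, also by the classes $\widehat y$ with $y\in\G_8$. Then the transfer to $W^+$ is injective on $M$, and
\[
H^*(W^+)=H^*(W)/(e)\oplus\tr_{D_n^+}^{W^+}M .
\]
\end{theorem}
\begin{proof}
For $H_3$ and $E_7$ we have $W=W^+\times\{\pm1\}$, and both claims follow. In the other cases, reducedness follows from Theorem \ref{thm:detection}, since the indices are odd. For the same reason, every elementary abelian subgroup of $W$ is conjugate into the chosen subgroup.

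Up to conjugacy, the only even maximal elementary abelian subgroup of $B_4$ is $A_{(4)}$. It commutes with the reflection of $F_4$ in $\frac12(1,1,1,1)$. Hence $I(F_4)=0$.

In the remaining cases let $K=F_{n,0}\cap D_n$. Put $\mathcal E=\{K\}$ for $n=4,5$, and $\mathcal E=\{K,K_1\times K_1,A_{(8)}\}$ for $n=8$. By Theorem \ref{thm:B}, the other even maximal elementary abelian subgroups of $D_n$ are conjugate to members of
\[
\mathcal E'=\{K_1,K_2\},\qquad\{K_1\},\qquad\{K_0\times K_1,\ K_2\times K_1,\ \epsilon A_{(8)}\epsilon\}
\]
respectively. We claim:
\begin{enumerate}
\item[(i)] the normalizer in $W$ of each $E\in\mathcal E$ lies in $D_n$;
\item[(ii)] each member of $\mathcal E'$ is either $W$-conjugate to a member of $\mathcal E$ or not maximal in $W$.
\end{enumerate}

The normalizer of $K$ permutes the coordinate axes. For $H_4$ and $E_8$ it therefore lies in $B_n\cap W$, which is $D_n$ because no two roots of $W$ make an angle $\pi/4$. For $E_6$ it preserves the line orthogonal to $\mathbb R^5$. This line is spanned by a minuscule weight $\omega$ with $-\omega\notin W\omega$, so its stabilizer is $D_5$.

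The common eigenlines of $K_0,K_1,K_2$ are spanned by the minimal vectors in the three nonzero classes of the weight lattice of $D_4$ modulo the root lattice. So triality permutes these three groups cyclically. In $H_4$, triality is induced by left multiplication by a Hurwitz unit of order three. In $E_6$, it is induced by the rotation of the extended Dynkin diagram. This proves (ii) for $n=4,5$.

The lattice $E_8$ is glued from two copies of $D_4$ along the pairs of classes $(0,0),(1,2),(2,1)$, numbered like the $K_i$. The stabilizer in $W$ of the decomposition $\mathbb R^4\oplus\mathbb R^4$ consists of all automorphisms preserving this glue \cite[Chapter 4]{CS}. It is an extension of $\Sigma_3\times C_2$ by $D_4\times D_4$, and it has two orbits on the groups $K_i\times K_j$. One is $\{K_0\times K_0,K_1\times K_2,K_2\times K_1\}$, whose members are not maximal because $K_0\times K_0<K$. The other consists of the remaining six groups. Moreover, $\epsilon A_{(8)}\epsilon$ commutes with the reflection in $\frac12(-1,1,\dots,1)$. This proves (ii).

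The eight characters of $K_1\times K_1$ on $\mathbb R^8$ satisfy exactly two linear relations of length four. So its normalizer preserves $\mathbb R^4\oplus\mathbb R^4$, and by the orbit count it is $D_4\wr C_2\le D_8$. The normalizer of $A_{(8)}$ in $D_8$ is transitive on its eight eigenlines. The stabilizer in $W$ of the line through $(1,\dots,1)$ is $\{\pm1\}\times\Sigma_8$, because the roots orthogonal to it form $A_7$. This proves (i).

Let $\overline M\subseteq I(D_n)$ be the transfer of $M$. By Section 4, $\overline M$ vanishes on $\mathcal E'$, while the other basis elements of $I(D_n)$ in Theorem \ref{thm:D} vanish on $\mathcal E$. So $M\cong\overline M$ maps isomorphically onto the image of $I(D_n)$ in $\prod_{E\in\mathcal E}H^*(E)$. By (ii), $I(W)$ injects into that image.

By (i), the members of $\mathcal E$ are maximal in $W$, and they have distinct ranks. For $x\in\overline M$, it follows from (i) and (T) that only the trivial coset contributes to $(\tr_{D_n}^Wx)|_E$, which therefore equals $x|_E$. Thus $M$ transfers isomorphically onto $I(W)$, and \eqref{eq:gysin} finishes the proof.
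\end{proof}

By (T), the restriction of $\tr_{D_n^+}^{W^+}z$ to an elementary abelian subgroup is the sum, over its fixed cosets, of the values of $z$ found in Section 4. This determines the products.

\subsection{The general case}
Write $P(-)$ for Poincar\'e series, and let $i_j=P(\I_j)$. Put $a_0=2$, $a_2=0$ and
\[
a_4=\frac{t^3}{(1-t^2)(1-t^3)(1-t^4)},\qquad
a_r=\frac{t^{r(r-1)/2}}{(1-t^2)\cdots(1-t^r)}\quad(r\ne0,2,4).
\]

\begin{theorem}\label{thm:main}
Let $W=W_1\times\dots\times W_s$ be a nontrivial finite Coxeter group with irreducible factors $W_i$.
\begin{enumerate}
\item The subring $H^*(W)/(e)$ of $H^*(W^+)$ has a complement whose basis consists of the transfers of the classes $z_1\otimes\dots\otimes z_s$ from $\prod_iW_i^+$. Here $z_i$ runs over the following list for $W_i$.
\[
\begin{array}{l|l|l}
\text{type}&\text{classes}&P(I(W_i))\\\hline
A_{n-1}&\text{the positively charged basis classes of \cite{GS}}&\ne0\iff n\equiv0,1\ (4)\\
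B_n&y^+,\ y\in\G_n&i_n\\
D_n&\text{Theorem \ref{thm:D}(c), and }\widehat y,\ \epsilon\widehat y\text{ for }y\in\G_n&\sum_ra_ri_{n-r}\\
H_4,\ E_6,\ E_8&\text{the transfers of a basis of }M&a_4,\ a_5,\ a_8+i_8\\
\text{all others}&\text{none}&0
\end{array}
\]
In particular, $P(H^*(W^+))=(1-t)P(H^*(W))+(1+t)\prod_iP(I(W_i))$.
\item The ring $H^*(W^+)$ embeds in $\prod_AH^*(A)$, where $A$ runs over the abelian $2$-subgroups of $W^+$ with at most two cyclic factors of order greater than $2$.
\item The nilradical of $H^*(W^+)$ has square zero and is isomorphic to
\[
\bigoplus_i\Big(N(W_i)\otimes\bigotimes_{j\ne i}I(W_j)\Big).
\]
\item Elementary abelian subgroups fail to detect $H^*(W^+)$ if and only if one factor has type
\[
B_{4k+2}\ (k\ge0),\qquad D_{4k+2}\ (k\ge1)\qquad\text{or}\qquad I_2(4k)\ (k\ge1),
\]
and every other factor has type $A_{4k-1}$, $A_{4k}$, $B_{4k}$ $(k\ge1)$, $D_n$ $(n\ge4)$, $H_4$, $E_6$ or $E_8$.
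\end{enumerate}
\end{theorem}
\begin{proof}
First let $W$ be irreducible. In Type $A$, Giusti--Sinha \cite[Sections 3 and 7]{GS} determine $I(W)$ and prove that $H^*(W^+)$ is reduced. For $I_2(m)$, every maximal elementary abelian subgroup contains a reflection, so $I(W)=0$. Here $W^+=C_m$, whose cohomology has a square-zero nilradical that is nonzero exactly when $4\mid m$. Theorems \ref{thm:detection}, \ref{thm:D}, \ref{thm:Bplus} and \ref{thm:exceptional} cover the other types. Note that $I(D_n)\ne0$ for $n\ge4$, because $a_n\ne0$.

For general $W$, statement (1) and the formula in (3) follow by induction from Proposition \ref{prop:product} and \eqref{eq:gysin}. Statement (4) follows from that formula and Quillen's theorem.

The $i$-th summand of the nilradical is detected on products of an abelian subgroup of $W_i^+$ as in (2) with elementary abelian subgroups of the other $W_j^+$. The other summands vanish on these products. This proves (2). It also shows that the nilradical has square zero.
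\end{proof}

The multiplication is given by Theorem \ref{thm:Bplus} in Type $B$. In Type $D$ and the exceptional types it is given by the restrictions in Section 4 and Proposition \ref{prop:T}. For reducible groups it is given by the fibre product of Proposition \ref{prop:product}.

\section{Steenrod algebra action}

The embedding of Theorem \ref{thm:main}(2) commutes with the Steenrod squares, so it determines their action. In the cohomology of an abelian $2$-group, we have $\Sq(x)=x+x^2$ for classes of degree one and for the reductions of first Chern classes, and these generate the ring.

On the nilradical the action has a closed form. Give $\Phi=\F[f]$ the action $\Sq(f)=f+f^2$. The space $\I_j$ is stable under the Steenrod squares, because it is defined by vanishing on a family of subgroups.

\begin{proposition}
As modules over the Steenrod algebra,
\[
N(B_n)\cong\Sigma\Phi\otimes\I_{n-2},\qquad N(D_n)\cong\Sigma^2\Lambda^3\Phi\otimes\I_{n-6},
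\]
where $\Sigma$ denotes suspension.
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm:detection} and Lemma \ref{lem:nu}, and use $\Sq(\xi)=\xi$.
\end{proof}

\end{document}
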